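\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\MR}{\mathcal{M}_{\mathrm{Rabi}}}
\newcommand{\MN}{\mathcal{M}_{\mathrm{NCHO}}}
\DeclareMathOperator{\re}{Re}

\title[Differential independence of energy levels]
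{Energy levels of the asymmetric quantum Rabi model and its covering: differential independence and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum of the asymmetric quantum Rabi model (AQRM) is the zero set of a transcendental function. We prove that the energy levels themselves have no closed form. For every bias and every non-zero level splitting, the levels, as functions of the coupling constant, and all of their derivatives are algebraically independent over the field of meromorphic functions. The same holds for the $\eta$-shifted non-commutative harmonic oscillator, the covering model of the AQRM, except in two cases where it has explicit eigenvalues. We also determine how analytic continuation permutes the levels of the AQRM. For non-zero bias every permutation of finitely many levels occurs, and for zero bias exactly those that preserve parity. In particular, the hidden parity at non-zero half-integer bias is not preserved by analytic continuation. The proofs show that the complex spectral curves of both models contain, in a limit, the graph of the logarithm of a product of Gamma functions.
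\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The asymmetric quantum Rabi model (AQRM) couples a two-level system to one bosonic mode. Its Hamiltonian is
\[
  H=a^\dag a+\Delta\sigma_z+g\sigma_x(a^\dag+a)+\eta\sigma_x ,
\]
where $[a,a^\dag]=1$, the $\sigma$'s are the Pauli matrices, $g>0$ is the coupling constant, $2\Delta$ is the level splitting and $\eta\in\R$ is the bias. For $\eta=0$ it is the quantum Rabi model, which commutes with the parity $e^{i\pi a^\dag a}\sigma_z$.

The $\eta$-shifted non-commutative harmonic oscillator ($\eta$-NCHO) is the operator
\[
  Q=\frac{\bA}{2}\left(-\partial_q^2+q^2\right)+\bJ\left(q\partial_q+\frac12\right)+2i\eta\sqrt{\alpha\beta-1}\,\bJ,
  \qquad
  \bA=\begin{bmatrix}\alpha&0\\0&\beta\end{bmatrix},\quad
  \bJ=\begin{bmatrix}0&-1\\1&0\end{bmatrix},
\]
on $L^2(\R)\otimes\C^2$, with $\alpha,\beta>0$ and $\alpha\beta>1$. The case $\eta=0$ is due to Parmeggiani and Wakayama \cite{PW}. Reyes-Bustos and Wakayama \cite{RBW23} added the shift. Building on \cite{O,W}, they showed that the Heun equation of $Q$ degenerates to the confluent Heun equation of $H$, and for this reason they call the $\eta$-NCHO a covering of the AQRM.

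Whether the Rabi model can be solved by known functions is an old question \cite{RD}. Explicit eigenvalues, called Juddian, exist when the parameters lie on certain algebraic curves \cite{KRW}. Braak \cite{B} described the spectrum for all parameters by the zeros of his $G$-functions, and a description through Painlev\'e V was proposed in \cite{CAQ}. These descriptions are implicit, and the sense in which the model is solvable has been debated since \cite{M,BZ}. The explicit formulas available for whole spectral curves are approximations \cite{LB,RBW22}. To our knowledge, an exact formula has not been ruled out for even one level, nor has a closed system of differential equations for several levels.

In this paper we rule out both. Our main result, Theorem \ref{thm:main}, states that for every $\Delta\ne0$ and every $\eta$ the functions
\[
  \frac{d^lE_j}{dg^l}\qquad(j,l=0,1,2,\dots),
\]
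where $E_j(g)$ are the energy levels of $H$, are algebraically independent over the field of meromorphic functions of $g$. Thus no level can be built from meromorphic functions by integrations, algebraic operations and substitutions into Bessel, Heun, modular or Painlev\'e functions. This remains true if all the other levels may be used in the formula. For the $\eta$-NCHO with $\alpha/\beta$ fixed, we prove that the corresponding statement holds if and only if $\alpha\neq\beta$ and $4\eta$ is not an odd integer.

The second result concerns symmetry. For $2\eta\in\Z$ the AQRM has a hidden symmetry $J$ whose square is a polynomial in $H$ \cite{MBB,RBBW}. A closed formula for $J$ was recently given in \cite{KD}, and according to \cite{L26} it has no kernel, so that its sign is a parity for real $g$. We show in Theorem \ref{thm:monodromy} that for every $\eta\ne0$, half-integer or not, analytic continuation in $g$ realizes all permutations of finitely many levels. For $\eta=0$ it realizes exactly those that preserve the usual parity. Hence the usual parity is, up to sign, the only non-trivial commuting involution that is meromorphic in $g$. That levels can be branches of one function was discovered by Bender and Wu \cite{BW} for the quartic oscillator, and proved in that case by Eremenko and Gabrielov \cite{EG}.

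The idea of the proofs is the following. For large $t=4g^2$ and bounded $x=E+g^2$, the spectrum of $H$ is approximately given by
\[
  \Delta^2\,\Gamma(\eta-x)\Gamma(-\eta-x)\,(-t)^{2x}e^{-t}=1 .
\]
Conditions of this shape are familiar from Zinn-Justin's work on the double well \cite{ZJ}. For real $t$ they hold the levels near the poles of the Gamma functions. Close to the imaginary axis, however, the levels can be detached from the poles one at a time and moved to independent positions. There the curve $t=t(x)$ is, up to a linear function, close to the logarithm of the Gamma factor. A differential relation among the levels would survive this limit and contradict H\"older's theorem \cite{Ho}.

The paper has three parts. In Part \ref{part:1} we derive quantization conditions for the two models at complex values of the parameters. In Part \ref{part:2} we bring them to a common form, show how to move the levels, and prove the main theorem. Part \ref{part:3} treats monodromy, hidden symmetry and closed formulas. The version of H\"older's theorem that we need is proved in Appendix \ref{app:holder}.

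\part{Quantization conditions for the two models}\label{part:1}

In this part we fix what is meant by a level and compute the spectral equation of each model near its strong coupling limit.

\section{Definitions and basic properties}

\begin{dfn}
A family of functions $y_j$ is \emph{differentially independent} over a differential field $\cM$ if the functions $y_j^{(l)}$, $l\ge0$, are algebraically independent over $\cM$.
\end{dfn}

For the AQRM we fix $\Delta\in\R\setminus\{0\}$ and $\eta\in\R$, and put
\[
  t=4g^2,\qquad x=E+g^2 .
\]
Let $\MR$ be the field of functions that are meromorphic in $\{\re g>0,\ |g|>R\}$ for some $R$. It contains the algebraic functions and all meromorphic functions on $\C$.

The operators $H$, $g\in\C$, form a holomorphic family of type (A) with compact resolvent. By \cite[Ch.~VII, Thm.~3.9]{K} the eigenvalues for $g>0$, with their multiplicities, are given by a sequence of real analytic functions of $g$. We call these functions the \emph{levels}.

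\begin{lem}\label{lem:bounded}
For each level $E$, the function $E(g)+g^2$ is bounded on $g>0$.
\end{lem}

\begin{proof}
Number the eigenvalues increasingly, starting from $0$. For $\Delta=0$ the eigenvalues of $H+g^2$ are $n\pm\eta$ with $n\in\Z_{\ge0}$, and the term $\Delta\sigma_z$ moves the $j$-th one by at most $|\Delta|$. It is therefore enough to show that a level occupies at most two positions. We may assume $\eta\ge0$ and $\Delta>0$.

We use the following results of \cite{KRW}, which are summarized in \cite{RBW23}. If $2\eta\notin\Z$, the spectrum is simple. If $2\eta=\ell\in\Z$, the degenerate eigenvalues are exactly those with $x=N+\eta$, $N\ge1$, for which the constraint polynomial $\det(\Delta^2+M_N(t))$ vanishes, and their multiplicity is $2$. Here $M_N(t)$ is the symmetric tridiagonal matrix with diagonal entries $j(t-j-\ell)$, $1\le j\le N$, and off-diagonal entries $\sqrt{j(j-1)(N-j+1)t}$, $2\le j\le N$.

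At a degeneracy, $-\Delta^2$ is an eigenvalue of $M_N(t)$. This matrix is positive definite for large $t$, so we can follow that eigenvalue as $t$ increases until it first vanishes. We obtain a path in the $(t,\Delta)$-plane, ending at $\Delta=0$, along which $x=N+\eta$ has multiplicity exactly $2$. Its positions are thus the same as for $\Delta=0$, namely $2N+\ell$ and $2N+\ell+1$. These pairs are disjoint for different $N$, which proves the claim.
\end{proof}

For the $\eta$-NCHO we fix $\eta$ and $\epsilon=(\alpha-\beta)/(\alpha+\beta)$. For an eigenvalue $\lambda$ we put
\[
  t=\alpha\beta,\qquad s=t-1,\qquad \lambda=2\sqrt{(1-\epsilon^2)s}\;x .
\]
The levels $\lambda_0\le\lambda_1\le\cdots$ are the eigenvalues, regarded as germs of functions of $s$ at $0^+$. Let $\MN$ be the field of functions of $\log s$ that are meromorphic in some half-plane $\re\log s<-R$. It contains the algebraic functions of $s$ and all functions meromorphic at $s=0$.

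Both models lead to systems of the following type.

\begin{lem}\label{lem:frob}
Consider the system
\[
  u\phi_1'=(\theta+up_{11})\phi_1+p_{12}\phi_2,\qquad \phi_2'=p_{21}\phi_1+p_{22}\phi_2,
\]
where the $p_{ij}$ are holomorphic near $u=0$ and depend holomorphically on parameters. For $\theta\notin\Z_{\ge0}$ let $f$ be the solution holomorphic at $0$ with $f_2(0)=1/\Gamma(-\theta)$. Then $f$ extends holomorphically to all $\theta$, and it is always a multiple, possibly zero, of any non-zero solution holomorphic at $0$.
\end{lem}

\begin{proof}
Let $(\alpha_n,\beta_n)$ be the Taylor coefficients of a solution. For $n\geq1$, $\beta_n$ is determined by the coefficients of lower index, and for $n\geq 0$ so is $(n-\theta)\alpha_n$ once $\beta_n$ is known. The resulting denominators are cancelled by $1/\Gamma(-\theta)$, and the series converges locally uniformly by the usual majorant argument.

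The last assertion is clear for $\theta\notin\Z_{\geq0}$. For $\theta=N\in\Z_{\ge0}$ we have $\beta_0=0$, so $f$ is determined by $\alpha_N$. This coefficient is a non-zero multiple of the obstruction to a holomorphic solution with $\beta_0=1$. If the obstruction vanishes, then $f=0$. Otherwise the holomorphic solutions form a line.
\end{proof}

We call $f$ the \emph{normalized solution}. If $f\ne0$, the holomorphic solutions form a line.

\section{Confluent Heun picture of the AQRM at strong coupling}

In the Bargmann space $a^\dag=z$ and $a=\partial_z$. Diagonalize $\sigma_x$, write an eigenfunction as $e^{-gz}\phi$, and put $\zeta=2g(z+g)$. Then $\phi$ is an entire solution of
\begin{equation}\label{eq:rabi}
  \zeta\phi_1'=\theta_0\phi_1-\Delta\phi_2,\qquad
  \phi_2'=\phi_2+\frac{\theta_1\phi_2-\Delta\phi_1}{\zeta-t},
  \qquad \theta_0=x-\eta,\quad\theta_1=x+\eta .
\end{equation}
The reflection
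\[
  \phi^\vee(\zeta)=e^{\zeta}\bigl(\phi_2(t-\zeta),\phi_1(t-\zeta)\bigr)
\]
maps solutions for $-\eta$ to solutions for $\eta$, and $\phi^{\vee\vee}=e^t\phi$. Put
\begin{equation}\label{eq:Arabi}
  A(x)=\frac1{\Gamma(\eta-x)\Gamma(-\eta-x)},\qquad \varepsilon_t=\frac{\log|t|}{|t|}.
\end{equation}

\begin{prop}\label{prop:rabi}
Let $R>0$. For $|x|<R$, $-\frac\pi8<\arg t<\frac{5\pi}8$ and $|t|$ large, there is a function
\[
  D(x,t)=A(x)+O(\varepsilon_t)-e^{-t}t^{2x}\left(\Delta^2e^{-2\pi ix}+O(\varepsilon_t)\right)
\]
that vanishes whenever $t$ is real and $x-g^2$ is an eigenvalue of $H$. The error terms are holomorphic in $(x,t)$ and uniform for bounded $\Delta$. For fixed $\Delta\neq0$ and large $t$, these eigenvalues are simple.
\end{prop}

\begin{proof}
Fix a large number $M$. Let $\mathcal S$ be the strip of points
\[
  \zeta=\sigma t+\rho e^{-i\pi/4},\qquad M<\sigma|t|<|t|-M,\quad\rho\in\R .
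\]
It is invariant under $\zeta\mapsto t-\zeta$. On it $|\zeta|\asymp\sigma|t|+|\rho|$ and $|\zeta-t|\asymp(1-\sigma)|t|+|\rho|$, and we take $-\frac\pi4<\arg\zeta<\frac{3\pi}4$.

We first construct two solutions on $\mathcal S$. The ratio $r=\phi_2/\phi_1$ satisfies $r'=r+\mathcal N(\zeta,r)$, where
\[
  \mathcal N(\zeta,r)=\frac{\theta_1r-\Delta}{\zeta-t}-\frac{\theta_0r-\Delta r^2}{\zeta}.
\]
For large $M$ the map
\[
  r\longmapsto-\int_0^{\infty e^{-i\pi/4}}e^{-\omega}\mathcal N\bigl(\zeta+\omega,r(\zeta+\omega)\bigr)\,d\omega
\]
is a contraction on a ball of fixed radius for the norm $\sup_{\mathcal S}|(\zeta-t)r|$. Its fixed point is a solution $r=O(|\zeta-t|^{-1})$, holomorphic in $(\zeta,x,t)$. The integral of $1/|\zeta(\zeta-t)|$ along each line of the strip is $O(\varepsilon_t)$. Hence
\[
  Z_\eta=\zeta^{\theta_0}\exp\Bigl(\Delta\int_\zeta^{\infty e^{-i\pi/4}}\frac{r(\zeta')}{\zeta'}\,d\zeta'\Bigr)\,(1,r)
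  =\zeta^{\theta_0}\bigl(1+O(\varepsilon_t),\,O(|\zeta-t|^{-1})\bigr)
\]
solves \eqref{eq:rabi}. So does
\[
  Y_\eta=t^{-\theta_1}Z_{-\eta}^\vee=e^\zeta(1-\zeta/t)^{\theta_1}\bigl(O(|\zeta|^{-1}),\,1+O(\varepsilon_t)\bigr).
\]

Next we expand the normalized solution $f_\eta$ at $0$ in this basis, working at the point $\zeta_0=2Me^{i\pi/4}$. The first component of $Y_\eta$ is found by integrating
$(\zeta^{-\theta_0}\phi_1)'=-\Delta\zeta^{-\theta_0-1}\phi_2$ from $\infty e^{3\pi i/4}$. Therefore, at $\zeta_0$ and up to $O(\varepsilon_t)$, the solutions $Z_\eta$ and $Y_\eta$ agree with
\[
  Z^\infty=(\zeta^{\theta_0},0),\qquad
  Y^\infty=\Bigl(-\Delta\zeta^{\theta_0}\int_{\infty e^{3\pi i/4}}^\zeta\omega^{-\theta_0-1}e^\omega\,d\omega,\ e^\zeta\Bigr).
\]
Up to $O(1/t)$, $f_\eta$ agrees there with the normalized solution $f^\infty$ of the system obtained by setting $t=\infty$. For $\re\theta_0<0$ this solution is
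\[
  f^\infty=\frac1{\Gamma(-\theta_0)}\Bigl(-\Delta\zeta^{\theta_0}\int_0^\zeta\omega^{-\theta_0-1}e^\omega\,d\omega,\ e^\zeta\Bigr)
  =\frac{Y^\infty}{\Gamma(-\theta_0)}-\Delta e^{-i\pi\theta_0}Z^\infty .
\]
The last expression holds for all $\theta_0$ by analytic continuation. Thus $f_\eta=\mathsf a_\eta Y_\eta+\mathsf b_\eta Z_\eta$ with
\[
  \mathsf a_\eta=\frac1{\Gamma(-\theta_0)}+O(\varepsilon_t),\qquad
  \mathsf b_\eta=-\Delta e^{-i\pi\theta_0}+O(\varepsilon_t).
\]
Applying the reflection gives
\[
  f_{-\eta}^\vee=\mathsf b_{-\eta}t^{\theta_1}Y_\eta+\mathsf a_{-\eta}t^{-\theta_0}e^tZ_\eta .
\]
By Lemma \ref{lem:frob}, $f_\eta$ and $f_{-\eta}^\vee$ are multiples of any non-zero entire solution. At an eigenvalue they are therefore linearly dependent, which means that
\[
  D=\mathsf a_\eta\mathsf a_{-\eta}-e^{-t}t^{2x}\mathsf b_\eta\mathsf b_{-\eta}
\]
vanishes. Finally, $\mathsf b_\eta\neq0$ for large $t$. Hence $f_\eta\ne0$ and the eigenvalue is simple.
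\end{proof}

\section{Heun picture of the $\eta$-NCHO near $\alpha\beta=1$}

We use the disc model of the eigenvalue problem (cf.\ \cite{O,W,N}). Put $K_0=\frac12(a^\dag a+\frac12)$, $K_+=\frac12(a^\dag)^2$ and $K_-=\frac12a^2$, with $a=(q+\partial_q)/\sqrt2$, so that $q\partial_q+\frac12=K_--K_+$.

Multiply $Q-\lambda$ on both sides by $\bA^{-1/2}$, and note that $\bA^{-1/2}\bJ\bA^{-1/2}=t^{-1/2}\bJ$. Diagonalize $i\bJ$, and conjugate by the rotation that turns $i(K_+-K_-)$ into $K_++K_-$. The eigenvalue problem becomes
\begin{equation}\label{eq:pencil}
  \begin{bmatrix}\cL_++\eta&0\\0&\cL_--\eta\end{bmatrix}\begin{bmatrix}\varphi_1\\\varphi_2\end{bmatrix}
  =x\begin{bmatrix}1&-\epsilon\\-\epsilon&1\end{bmatrix}\begin{bmatrix}\varphi_1\\\varphi_2\end{bmatrix},
  \qquad
  \cL_\pm=\frac{2\sqrt t\,K_0\pm(K_++K_-)}{2\sqrt{s}} .
\end{equation}
Put $k=\frac14$ on even functions and $k=\frac34$ on odd functions. Each of $\cL_\pm$ is unitarily equivalent to $K_0$, whose spectrum is $k+\Z_{\ge0}$. So for $\epsilon=0$ the eigenvalues are $x=k+n\pm\eta$. Moreover, for any $\epsilon$, $x=0$ is an eigenvalue for one of the parities exactly when $4\eta$ is an odd integer. From now on we assume
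\begin{equation}\label{eq:assume}
  \epsilon\ne0,\qquad 4\eta\notin2\Z+1 .
\end{equation}

Each parity is realized on holomorphic functions in $|z|<1$ by
\[
  K_0=z\partial_z+k,\qquad K_+=z^2\partial_z+2kz,\qquad K_-=\partial_z .
\]
These operators have the form $V\partial_z+kV'$. A M\"obius change of variable preserves this form, after multiplying the functions by the $k$-th power of its derivative. Take
\[
  u=\sqrt t\,\frac{z+z_0}{1+z_0z},\qquad z_0=\sqrt t-\sqrt s .
\]
The disc becomes $|u|<\sqrt t$, and the vector fields of $\cL_+$ and $\cL_-$ become $V=u$ and $V=(u-1)(t-u)/s$. Put $\varphi=\varphi_1$ and $\psi=\epsilon x\varphi_2$. An eigenfunction then gives a non-zero solution, holomorphic on $[0,1]$, of
\begin{equation}\label{eq:ncho}
  u\varphi'=\theta_0\varphi-\psi,\qquad
  \psi'=\Bigl(\frac{\theta_1}{u-1}-\frac{\theta_1+2k}{u-t}\Bigr)\psi+\frac{\mu\,\varphi}{(u-1)(u-t)} .
\end{equation}
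In this section $\theta_0=x-\eta-k$, $\theta_1=x+\eta-k$ and $\mu=\epsilon^2x^2s$. Define
\begin{equation}\label{eq:ABncho}
  A_k(x)=\frac1{\Gamma(k+\eta-x)\Gamma(k-\eta-x)},\qquad
  B_k(x)=\frac{\Gamma(1-2k)^2\,\epsilon^2x^2}{\Gamma(1-k+\eta-x)\Gamma(1-k-\eta-x)} .
\end{equation}

\begin{prop}\label{prop:ncho}
Let $R>0$. For $|x|<R$ and small $s$ there is a function
\[
  D_k(x,s)=A_k(x)+O(s)-s^{2k}\exp\Bigl(\bigl(\pm4\epsilon^2x^2s+O(s^2)\bigr)\log s\Bigr)\bigl(B_k(x)+O(s)\bigr)
\]
that vanishes whenever $s>0$ and $x$ is an eigenvalue of \eqref{eq:pencil} in the parity $k$. The sign is $+$ for $k=\frac14$ and $-$ for $k=\frac34$. The error terms are holomorphic in $(x,s)$, including at $s=0$, and uniform in $\epsilon$. These eigenvalues are simple in their parity.
\end{prop}

\begin{proof}
We separate the two scales that appear when $u=1$ and $u=t$ merge, in the manner of Jimbo \cite{J}. Until the last step, $\mu$ is an independent small parameter. With $v=u-1$, the vector $Y=(\varphi,v\psi)$ satisfies $vY'=\mathcal A(v,s/v)Y$, where
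\[
  \mathcal A(v,w)=\begin{bmatrix}\dfrac{\theta_0v}{1+v}&-\dfrac1{1+v}\\[8pt]
  \dfrac\mu{1-w}&1+\theta_1-\dfrac{\theta_1+2k}{1-w}\end{bmatrix}.
\]
The eigenvalues of $\mathcal A(0,0)$ are the roots of $\rho^2+(2k-1)\rho+\mu=0$. We denote by $\varrho_0$ the root near $0$ and by $\varrho_1$ the root near $1-2k=\pm\frac12$.

We claim that there are solutions $v^{\rho_j(s)}F_j(v,s/v)$, $j=0,1$, with $\rho_j$ and $F_j$ holomorphic near the origin and in $(x,\mu)$, and with $\rho_j(0)=\varrho_j$ and $F_j(0,0)=(1,-\varrho_j)$. In the basis $(1,-\varrho_j)$, write $\mathcal A=\mathrm{diag}(\varrho_0,\varrho_1)+\mathcal R$ with $\mathcal R(0,0)=0$. Put $\vartheta=v\partial_v-w\partial_w$. The ratio $r$ of the second component of a solution to the first is governed by
\[
  (\vartheta+\varrho_0-\varrho_1)r=\mathcal R_{21}+(\mathcal R_{22}-\mathcal R_{11})r-\mathcal R_{12}r^2 .
\]
The operator on the left multiplies $v^iw^j$ by a number of modulus at least $\frac14$. So the contraction principle gives a solution $r(v,w)$ among the absolutely convergent power series on a small bidisc, and $r(0,0)=0$. If $\varrho_0+\mathcal R_{11}+\mathcal R_{12}r=\sum\gamma_{ij}v^iw^j$, the first component is
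\[
  v^{\rho_0(s)}\exp\sum_{i\ne j}\frac{\gamma_{ij}}{i-j}v^iw^j,\qquad\rho_0(s)=\sum_i\gamma_{ii}s^i .
\]
The case $j=1$ is the same. Liouville's formula for the Wronskian gives $\rho_0+\rho_1=1-2k$.

Let $f$ be the negative of the normalized solution of \eqref{eq:ncho} at $u=0$. Let $\tilde f$ be the normalized solution at $u=1$, with $\varphi(1)=1/\Gamma(-\theta_1)$. Here Lemma \ref{lem:frob} is applied to $(s\psi,\varphi)$ in the variable $\zeta=v/s$, in which the system is holomorphic at $s=0$. Along $0<u<1$, and in terms of $Y$, write
\[
  f=\sum_jc_j\,(-v)^{\rho_j}F_j,\qquad \tilde f=\sum_jd_j\,(-\zeta)^{\rho_j}F_j .
\]
Evaluating at a fixed small $v<0$, respectively a fixed large $\zeta<0$, shows that $c_j$ and $d_j$ are holomorphic in $(x,\mu,s)$ near $s=0$. At an eigenvalue $f$ and $\tilde f$ are linearly dependent, so that
\begin{equation}\label{eq:det}
  c_1d_0-c_0d_1s^{\rho_0-\rho_1}=0 .
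\end{equation}

For $s=0$ both problems are hypergeometric. Let $\mathbf F(\cdot,\cdot;c;\cdot)={}_2F_1/\Gamma(c)$. The first components of $f$ and $\tilde f$ are then
\[
  (1-u)^{\varrho_0}\mathbf F(\varrho_0-\theta_0,\varrho_0+2k;1-\theta_0;u)
  \qquad\text{and}\qquad
  \mathbf F(-\varrho_0,-\varrho_1;-\theta_1;\zeta).
\]
With $j'=1-j$, Gauss's connection formulas give at $s=0$
\[
  c_j=\frac{\Gamma(\varrho_{j'}-\varrho_j)}{\Gamma(\varrho_{j'}+2k)\Gamma(\varrho_{j'}-\theta_0)},\qquad
  d_j=\frac{\Gamma(\varrho_j-\varrho_{j'})}{\Gamma(-\varrho_{j'})\Gamma(\varrho_j-\theta_1)} .
\]
For $\mu=0$ and any small $s$, the solution $\tilde f=(u^{\theta_0}/\Gamma(-\theta_1),0)$ is single-valued around $u=1$ and $u=t$. Hence $\rho_0$ and $d_1$ vanish at $\mu=0$, and are divisible by $\mu$. It follows that
\[
  \rho_0=\mu\Bigl(\frac{-1}{2k-1}+O(|s|+|\mu|)\Bigr),\qquad
  d_1=\mu\Bigl(\frac{\Gamma(1-2k)}{(2k-1)\Gamma(1-2k-\theta_1)}+O(|s|+|\mu|)\Bigr).
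\]
Now set $\mu=\epsilon^2x^2s$, use $\rho_0-\rho_1=2k-1+2\rho_0$, and multiply the left-hand side of \eqref{eq:det} by $2k-1$. This gives $D_k$.

At $s=\mu=0$ the coefficients $c_0$ and $c_1$ have no common zero. So $f\ne0$ for small $s$, and the eigenvalues are simple.
\end{proof}

\part{From the quantization conditions to differential independence}\label{part:2}

In this part the two models are treated together. We refer to the AQRM as case I and to the $\eta$-NCHO as case II. In case II there are two equations, one for each parity, and the letters $A$, $B$, $D$ refer to either of them.

\section{A common form of the conditions}\label{sec:common}

\begin{lem}\label{lem:levels}
Let $p$ be a zero of $A$ of multiplicity $m$. As $t\to+\infty$ in case I, or $s\to0^+$ in case II, the function $D$ has exactly $m$ zeros near $p$. They are simple, they tend to $p$, and they are the values of $x$ on $m$ levels. Every level arises in this way.
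\end{lem}

\begin{proof}
On $|x|<R$ we have $D\to A$ uniformly, also when $\Delta$ (or $\epsilon$) is deformed to $0$. During this deformation the eigenvalues move continuously, and those with $|x|<R$ stay in small discs around the zeros of $A$. At its end they are the zeros of $A$, with multiplicity. So the disc around $p$ contains exactly $m$ eigenvalues. They are simple, hence distinct, and by Rouch\'e's theorem they are all the zeros of $D$ in the disc.

Every level is bounded in the variable $x$. In case I this is Lemma \ref{lem:bounded}, and in case II it follows from the min-max principle for \eqref{eq:pencil}.
\end{proof}

In particular the levels are distinct analytic functions; note that $A_{1/4}$ and $A_{3/4}$ have no common zero by \eqref{eq:assume}. We number the levels $E_0,E_1,\dots$ of the AQRM by their order for large $g$.

We now introduce a large parameter $L$, tending to infinity along a sequence, and a local variable $\tau\in\cT$.

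In case I, let $\cT=\C$ and $T\in2\pi\Z_{>0}$, and put
\[
  L=2\log T,\qquad t=iT-L\tau .
\]
Then $e^{-t}t^{2x}=e^{L(x+\tau)}e^{i\pi x}(1+O(L/T))$.

In case II, let $\cT=\{\tau\neq0:-\frac\pi2<\arg\tau<\frac{3\pi}2\}$ and $\omega\in8\pi\Z_{>0}-\frac\pi2$. Define $L>0$ by $4\epsilon^2\omega e^{-2L}=L$, and put
\[
  \log s=-2L+i\omega+\log\tau .
\]
Then $4\epsilon^2s\log s=L\tau+O(Le^{-2L})$ and $s^{2k}=e^{-4kL}e^{-i\pi k}\tau^{2k}$.

By Propositions \ref{prop:rabi} and \ref{prop:ncho}, in both cases $D$ takes the form
\begin{equation}\label{eq:common}
  D_L(x,\tau)=A_L-e^{L\Theta(x,\tau)}B_L,\qquad
  A_L=A(x)+O(e^{-L/3}),\quad B_L=\chi(\tau)B(x)+O(e^{-L/3}).
\end{equation}
The functions $A_L$ and $B_L$ are holomorphic in $(x,\tau)$, and the estimates are uniform on compact subsets of $\C\times\cT$. The data are listed in Table \ref{tab:data}. For a zero $p$ of $A$ we write
\[
  \cH_p=\{\tau:\re\Theta(p,\tau)<0\}.
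\]

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccccc}
 & $A$ & $B$ & $\Theta$ & $\chi$ & $\cH_p$\\ \hline
AQRM & \eqref{eq:Arabi} & $\Delta^2e^{-i\pi x}$ & $x+\tau$ & $1$ & $\re\tau<-p$\\
$\eta$-NCHO, even & $A_{1/4}$ & $B_{1/4}$ & $\tau x^2-1$ & $e^{-i\pi/4}\tau^{1/2}$ & $\re\tau<p^{-2}$\\
$\eta$-NCHO, odd & $A_{3/4}$ & $B_{3/4}$ & $-\tau x^2-3$ & $e^{-3i\pi/4}\tau^{3/2}$ & $\re\tau>-3p^{-2}$
\end{tabular}
\medskip
\caption{The data in \eqref{eq:common}}\label{tab:data}
\end{table}

The following properties are immediate, using \eqref{eq:assume} in case II.
\begin{enumerate}
\item[(P1)] The zeros of $A$ and $B$ are real, and there is no common zero. The zeros of $A$ have multiplicity at most $2$.
\item[(P2)] $\Theta_x$ and $\Theta_\tau$ do not vanish where $B(x)\ne0$.
\item[(P3)] The half-planes $\cH_p$ have distinct boundary lines. (In case II, the sum of two zeros of $A_k$ is never $0$.)
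\item[(P4)] The function $B/A$ satisfies the hypotheses of Lemma \ref{lem:holder}.
\end{enumerate}

By a \emph{root} we mean a zero of $D_L(\cdot,\tau)$, and $o(1)$ refers to $L\to\infty$. Let $p$ be a zero of $A$ of multiplicity $m$. For $\tau$ in a compact subset of $\cT\cap\cH_p$, Rouch\'e's theorem gives exactly $m$ roots $p+o(1)$. We say that they are \emph{bound at $p$}. When $m=2$ they coincide only on a discrete set of values of $\tau$, because they are distinct germs. We always perturb paths slightly, including their endpoints, to avoid this set.

\begin{lem}\label{lem:entry}
Take finitely many zeros of $A$. There is a point $\tau_0\in\cT$, lying in all their half-planes, such that for large $L$ the levels tending to these zeros continue analytically, along a common path, to the roots bound at them at $\tau_0$.
\end{lem}

\begin{proof}
Let the zeros lie in $|x|<R-1$. It is enough to give a path from the real axis along which $D\to A$ uniformly on this disc.

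In case I take $\tau_0=-R$ and the segment $t=LR+iy$, $0\le y\le T$. On it $e^{-t}t^{2x}=O(e^{-LR}T^{2R-2})=O(e^{-L})$.

In case II take $\tau_0=i/(2R^2)$ and the path $|s|=|\tau_0|e^{-2L}$, $0\le\arg s\le\omega+\frac\pi2$. On it $s^{2k}=O(e^{-L})$ and $|4\epsilon^2x^2s\log s|\le(\frac12+o(1))L$.
\end{proof}

\section{Bound and free roots}

A root $\xi+o(1)$ with $A(\xi)B(\xi)\ne0$ is called \emph{free}. In that case $\Theta(\xi,\tau)=ih$ for a real number $h$, which we call the \emph{label} of the root. The next lemma says that the label is conserved.

\begin{lem}\label{lem:free}
Let $\xi(\tau)$ be a solution of $\Theta(\xi,\tau)=ih$, along a fixed path or on a fixed closed disc in $\cT$, that avoids the zeros of $AB$. A root that equals $\xi(\tau)+o(1)$ at one point continues as a simple root along the path (or to the disc), and equals $\xi(\tau)+o(1)$ uniformly.
\end{lem}

\begin{proof}
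Near the graph of $\xi$ the equation $D_L=0$ reads
\[
  \Theta+L^{-1}\log(B_L/A_L)\in2\pi iL^{-1}\Z,
\]
and the logarithm is bounded. For the given root the constant on the right is $ih+o(1)$. Apply the implicit function theorem, using (P2).
\end{proof}

The main step is to convert bound roots into free ones. Let $p$ be a zero of $A$ of multiplicity $m$, and let $h\in\R$. Define $\tau_p$, $\gamma$ and, for small $\delta>0$, $\xi$ and $\tau'$ by
\begin{equation}\label{eq:points}
  \Theta(p,\tau_p)=ih,\qquad\gamma=\Theta_x(p,\tau_p),\qquad\xi=p+\delta/\gamma,\qquad\Theta(\xi,\tau')=ih .
\end{equation}
Then $\Theta(p,\tau')=ih-\delta+O(\delta^2)$, so $\tau'\in\cH_p$.

\begin{prop}\label{prop:exchange}
There is a constant $C$ such that, for small $\delta$ and large $L$, the following can be achieved by closed paths based at $\tau'$ and contained in $|\tau-\tau_p|\le C\delta$.
\begin{enumerate}
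\item Any given root $\xi+o(1)$ is exchanged with a root bound at $p$. If $m=2$, the other bound root is fixed.
\item Any given root bound at $p$ is carried to a root $\xi+o(1)$. If $m=2$, the other one is carried to a bound root.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The local model.} Write $A(x)=A_0(x-p)^m+\cdots$. Call a sequence $\tau_L\to\tau_p$ \emph{admissible} if
\begin{equation}\label{eq:adm}
  e^{L\Theta(p,\tau_L)}\chi(\tau_p)B(p)=A_0(\gamma L)^{-m}.
\end{equation}
The solutions of \eqref{eq:adm} form a vertical progression with step $O(1/L)$, at distance $O(L^{-1}\log L)$ from the boundary of $\cH_p$. So admissible sequences exist. Given one, use the coordinates
\[
  u=\gamma L(x-p),\qquad v=L\Theta(p,\tau)-L\Theta(p,\tau_L).
\]
By \eqref{eq:common},
\[
  A_0^{-1}(\gamma L)^mD_L\longrightarrow u^m-e^{u+v}
\]
locally uniformly in $(u,v)$.

The function $u^me^{-u}$ has a non-degenerate critical point at $u=m$, with value $e^{v_c}$, where $v_c=m\log m-m$. For real $v<v_c$ the limit equation has simple roots $u_1\in(0,m)$ and $u_2>m$ and, if $m=2$, a simple root $u_0<0$. Fix a large number $U$ and put $v_U=m\log U-U$, so that $u_2=U$ at $v=v_U$. Let $\Lambda$ be the loop that runs from $v_U$ along the real axis, goes once around $v_c$, and returns. It exchanges $u_1$ and $u_2$ and fixes $u_0$. By Hurwitz's theorem, it acts in the same way on the corresponding roots of $D_L$ for large $L$.

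On the circle $|u|=1$, for $\tau$ in a fixed small disc around $\tau_p$, we have
\[
  A_0^{-1}(\gamma L)^mD_L=u^m+o(1)+O(e^{\re v}).
\]
Hence there is a constant $V$ such that, as long as $\re v\le-V$, exactly $m$ roots lie in $|u|<1$ and none lies on the circle. We call them the inner roots. At $\tau'$ they are the bound roots. At $v_U$, for $U$ large, they are the roots near $u_1$ and $u_0$.

\emph{The tail.} Start at the point of the curve $D_L=0$ with $u=U$ and $v=v_U+o(1)$. Move $u$ along the real segment $[U,L\delta]$, so that $x$ ends at $\xi$, and let $\tau$ follow according to
\begin{equation}\label{eq:tail}
  L\Theta(x,\tau)+\log(B_L/A_L)=\text{constant}.
\end{equation}
On the segment $A_L/A\to1$ uniformly. The logarithm in \eqref{eq:tail} varies by $O(\log L)$, its $\tau$-derivative is $O(1)$, and its $x$-derivative is $-m/(x-p)+O(1)=O(L/U)$. So, for large $U$, both partial derivatives of the left-hand side are non-zero. The motion is therefore defined on the whole segment, $x$ stays a simple root, and $\Theta(x,\tau)=ih+o(1)$ throughout.

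It follows that $\tau$ stays in $|\tau-\tau_p|\le C\delta$ and ends at $\tau'+o(1)$. We extend this path to $\tau'$ by a short segment and call the result the \emph{tail}. Along the segment $[U,L\delta]$ we have $L\Theta(x,\tau)-L\Theta(p,\tau)=u(1+O(\delta))$, so the equation $D_L=0$ gives
\[
  e^{\re v}\le2u^me^{-u/2}.
\]
For large $U$ this implies $\re v\le-V$ on the tail. Thus the tail carries the inner roots to the bound roots, and $u_2$ to a root $\xi+o(1)$.

\emph{Conclusion.} Consider the closed path formed by the reversed tail, the loop $\Lambda$ and the tail. It exchanges the root at the end of the tail with the bound root that arrives at $u_1$, and it fixes the other bound root.

For (1), start from the given root, move it to $\xi$, and follow \eqref{eq:tail} backwards down to $u=U$. We arrive at a point $\tau=\tau_p+o(1)$ where
\[
  e^{L\Theta(p,\tau)}\chi(\tau_p)B(p)=A_0(\gamma L)^{-m}U^me^{-U}(1+o(1)).
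\]
This says that $v=v_U+o(1)$ for some admissible sequence. So the given root is at the end of the tail of that sequence, and (1) follows.

For (2), take any admissible sequence. If the given root arrives at $u_1$, we are done. Otherwise $m=2$ and it arrives at $u_0$. The inner roots of the limit equation solve $ue^{-u/2}=\pm e^{v/2}$, so the segment from $v_U$ to $v_U+2\pi i$ takes $u_0$ to $u_1$. The endpoint of this segment is the point $v_U$ for the next solution of \eqref{eq:adm}. We insert the segment and continue with the loop and the tail of that solution.
\end{proof}

Let $\xi_p(h,\tau)$ be the solution of $\Theta(\xi,\tau)=ih$ on $\R\times\cT$ that equals $p$ at $\tau=\tau_p$. It is $ih-\tau$ in case I and a branch of $\sqrt{\pm(4k+ih)/\tau}$ in case II. For $h\neq1$ the number $\xi_p(h,i)$ is not real.

\begin{prop}\label{prop:place}
Let $x_1,\dots,x_n$ be all the levels tending to a finite set of zeros of $A$, and let $p_j$ be the limit of $x_j$. Let $h_1,\dots,h_n\ne1$ be distinct real numbers. For large $L$ there is a path from the real axis to $\tau=i$ along which every $x_j$ continues to a free root $\xi_{p_j}(h_j,i)+o(1)$.
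\end{prop}

\begin{proof}
In case I, order the levels by decreasing $p_j$. In case II, take first the even and then the odd levels, each by decreasing $|p_j|$. By (P3), the boundary of $\cH_{p_j}$ then lies in the half-plane of every later zero different from $p_j$.

Begin with Lemma \ref{lem:entry}. Suppose that $x_1,\dots,x_{j-1}$ have been made free, with labels $h_1,\dots,h_{j-1}$, while the remaining levels are still bound. Let $\mathcal Z\subset\cT$ be the discrete set of $\tau$ at which some $\xi_{p_l}(h_l,\tau)$, $l<j$, is a zero of the corresponding $AB$.

Define $\tau_p$ and $\tau'$ by \eqref{eq:points} with $(p,h)=(p_j,h_j)$. We claim that $\tau_p\notin\mathcal Z$. Otherwise $\Theta(z,\tau_p)=ih_l$ for a real $z$, where $\Theta$ belongs to the equation of $x_l$. If $x_l$ and $x_j$ belong to the same equation, comparison with $\Theta(p,\tau_p)=ih_j$ gives $h_l=h_j$. If they belong to different equations, it gives both signs for $\re\tau_p$. This proves the claim.

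Choose $\delta$ so small that the disc of Proposition \ref{prop:exchange} misses $\mathcal Z$ and lies in the half-planes of the later zeros different from $p_j$. Move $\tau$ to $\tau'$ inside the connected set $\cT\cap\bigcap_{l\ge j}\cH_{p_l}$, avoiding $\mathcal Z$. Then apply Proposition \ref{prop:exchange}(2) to $x_j$. It becomes free with label $h_j$. The earlier roots keep their labels by Lemma \ref{lem:free}, and the later ones remain bound.

When all the roots are free, move to $\tau=i$, again avoiding the zeros of $AB$.
\end{proof}

\section{Differential independence of the levels}

We can now prove the main result of the paper.

\begin{thm}\label{thm:main}
Let $\eta\in\R$.
\begin{enumerate}
\item For every $\Delta\ne0$, the levels $E_0(g),E_1(g),\dots$ of the AQRM are differentially independent over $\MR$.
\item For fixed $\alpha/\beta$, the levels $\lambda_0(s),\lambda_1(s),\dots$ of the $\eta$-NCHO are differentially independent over $\MN$ if and only if $\alpha\ne\beta$ and $4\eta\notin2\Z+1$.
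\end{enumerate}
\end{thm}

\begin{proof}
The conditions in (2) are necessary. As noted after \eqref{eq:pencil}, the levels are algebraic if $\alpha=\beta$, and $0$ is always an eigenvalue if $4\eta$ is odd. So we may assume \eqref{eq:assume} in case II.

Suppose that there is a non-trivial relation. We may assume that it involves the levels $x_1,\dots,x_n$ of Proposition \ref{prop:place} and their derivatives up to order $r\ge1$. The variable $\tau$ is an affine function of $t$. So for each $L$ the relation becomes
\[
  P_L\bigl(\tau;\,x_j^{(l)}\bigr)=0,\qquad1\le j\le n,\quad0\le l\le r,
\]
with derivatives taken in $\tau$. Here $P_L$ is a non-zero polynomial in the $x_j^{(l)}$ whose degree is bounded independently of $L$. For large $L$ its coefficients are single-valued meromorphic functions on a region containing the paths of Proposition \ref{prop:place}, so the relation persists along these paths. Choose $\tau_L^*\to i$ such that the coefficients are finite and not all zero at $\tau_L^*$.

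We now change coordinates on the space of jets. For a non-constant germ $x(\tau)$ put
\[
  w_0=-L\Theta_x-\frac{L\Theta_\tau+\chi'/\chi}{x'},\qquad w_{l+1}=\frac{w_l'}{x'} .
\]
Conversely,
\[
  x'=X:=-\frac{L\Theta_\tau+\chi'/\chi}{L\Theta_x+w_0},\qquad w_l'=Xw_{l+1}.
\]
Hence, at $\tau=\tau_L^*$, the derivative $x^{(l)}$ is a rational function of $x,w_0,\dots,w_{l-1}$. Its degree is bounded independently of $L$, and its denominator is a power of $L\Theta_x+w_0$. Its derivative in $w_{l-1}$ is $X^{l-1}\partial X/\partial w_0\ne0$, so this triangular substitution is dominant.

Apply the substitution to each $x_j$ in $P_L(\tau_L^*;\cdot)$, and clear denominators. We obtain a non-zero polynomial $\widetilde P_L$ of bounded degree in the variables $x_j,w_{j,0},\dots,w_{j,r-1}$. Normalize its largest coefficient to have modulus $1$. Along a subsequence, $\widetilde P_L$ converges to a polynomial $\widetilde P\ne0$. Note that $\widetilde P$ has been defined without reference to any path.

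Next we compute the $w_l$ for a free root $x(\tau)$ near $\tau=i$, with limit $\xi(\tau)$. Put $w=B'/B-A'/A$. By \eqref{eq:common},
\[
  L\Theta(x,\tau)+\log\chi(\tau)+\log\frac{B(x)}{A(x)}+e_L(x,\tau)=\text{constant},
\]
where $e_L$ is holomorphic and tends to $0$ uniformly near $(\xi(i),i)$. Differentiation gives
\[
  w_0=w(x)+\partial_xe_L+\frac{\partial_\tau e_L}{x'} .
\]
By Lemma \ref{lem:free}, $x(\tau)\to\xi(\tau)$ uniformly near $i$, and $\xi'=-\Theta_\tau/\Theta_x\ne0$. Therefore $w_0\to w(\xi)$ uniformly, and then $w_l\to w^{(l)}(\xi)$ for every $l$.

Finally, choose distinct labels $h_1,\dots,h_n\ne1$ and continue the relation along the path of Proposition \ref{prop:place}. In the limit we obtain
\[
  \widetilde P\bigl((\xi_j,w(\xi_j),\dots,w^{(r-1)}(\xi_j))_{1\le j\le n}\bigr)=0,\qquad\xi_j=\xi_{p_j}(h_j,i),
\]
where each $w$ is formed with the equation of $x_j$. The labels can be varied independently, and each $\xi_j$ then describes an arc. By (P4) and Lemma \ref{lem:holder}, no non-zero polynomial in $\xi,w(\xi),w'(\xi),\dots$ vanishes on an arc. Applying this for $j=1,\dots,n$ in turn gives $\widetilde P=0$, a contradiction.
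\end{proof}

\part{Extended discussion on symmetry and solvability}\label{part:3}

In this part we concentrate on the AQRM, with $\Delta\ne0$.

\section{Monodromy of the levels and the hidden symmetry}

We first record why a symmetry that depends analytically on $g$ restricts the continuation of levels.

\begin{lem}\label{lem:proj}
Let $P(g)$ be a meromorphic family of bounded projections on $\re g>0$ that commutes with the resolvent of $H$ for real $g$. Let $\Sigma_P$ be the set of pairs $(g,E)$ such that $E$ is an eigenvalue of $H$ on the range of $P(g)$. Then $\Sigma_P$ is an analytic set away from the poles of $P$. In particular, if it contains the graph of a germ, it contains the graphs of all continuations of that germ.
\end{lem}

\begin{proof}
The commutation extends to complex $g$ by the identity theorem. Let $\Pi(g)$ be the Riesz projection of $H$ for a small disc in the $E$-plane. Then $P\Pi$ is locally a holomorphic family of projections of finite rank. In this disc, $\Sigma_P$ is the zero set of the characteristic polynomial of $H$ on the range of $P\Pi$.
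\end{proof}

\begin{thm}\label{thm:monodromy}
Let $n\ge0$. Consider the permutations of $E_0,\dots,E_n$ that are realized by analytic continuation along closed paths in $\re g>0$.
\begin{enumerate}
\item If $\eta\ne0$, every permutation is realized.
\item If $\eta=0$, a permutation is realized if and only if it preserves parity.
\end{enumerate}
\end{thm}

\begin{proof}
We may enlarge $n$ so that our levels are all those tending to an initial segment of the zeros of $A$. The smallest zero $p_0=-|\eta|$ comes last in the proof of Proposition \ref{prop:place}. Follow that proof until all the levels not tending to $p_0$ are free, with distinct labels.

Let $x_j$ be one of these levels. Move $\tau$ inside $\cH_{p_0}$ to the point $\tau'$ defined by \eqref{eq:points} for $(p_0,h_j)$, keeping the free roots away from the zeros of $A$. There $x_j=\xi+o(1)$. The other free roots have different labels, so for small $\delta$ they are single-valued on the disc of Proposition \ref{prop:exchange}. Apply part (1) of that proposition, and return to the real axis by the path on which we came. The resulting loop transposes $x_j$ with a level tending to $p_0$ and fixes all our other levels.

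If $\eta\neq0$, the zero $p_0$ is simple. We obtain all transpositions $(E_0\,E_j)$, which proves (1).

If $\eta=0$, every $E_j$ with $j\geq2$ is transposed with $E_0$ or with $E_1$. Continuation preserves parity, by Lemma \ref{lem:proj}. Since both parities occur in the spectrum, $E_0$ and $E_1$ have opposite parities. The transpositions therefore generate all the permutations that preserve parity.
\end{proof}

\begin{cor}\label{cor:involution}
Let $S(g)$ be a meromorphic family of bounded operators on $\re g>0$, with $S^2=1$, that commutes with the resolvent of $H$ for real $g$. If $\eta\ne0$, then $S=\pm1$. If $\eta=0$, then $S=\pm1$ or $S=\pm e^{i\pi a^\dag a}\sigma_z$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:proj} to $P=(1\pm S)/2$. By Theorem \ref{thm:monodromy}, the graphs of all the levels (of a given parity, if $\eta=0$) lie in the same one of the two sets $\Sigma_P$. For all but countably many $g>0$ the spectrum is simple, since the levels are distinct analytic functions. For such $g$, $S$ acts by one sign on all the corresponding eigenvectors. The eigenvectors are complete, and the result follows.
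\end{proof}

\begin{rem}
Let $2\eta=\ell\in\Z_{>0}$. The hidden symmetry satisfies $J^2=p_\ell(H)$ for a polynomial $p_\ell$ \cite{RBBW}. The hidden parity of a level is thus a choice of $\sqrt{p_\ell(E)}$. By Theorem \ref{thm:monodromy}, levels of opposite hidden parity are nevertheless branches of a single analytic function. By Corollary \ref{cor:involution}, the involution $\operatorname{sgn}J$ of \cite{L26} has no meromorphic extension to $\re g>0$. In particular, no non-trivial involution independent of $g$ can account for the level crossings, in agreement with the numerical evidence of Ashhab \cite{A}.
\end{rem}

\section{Closed formulas and implicit solutions}

We conclude with the meaning of Theorem \ref{thm:main} for exact solvability. Say that a germ is \emph{of closed form} if it is obtained from $\MR$ in finitely many steps, each of which adjoins a solution of an algebraic differential equation with coefficients already constructed. Such steps include algebraic operations and integration. They also include substitution into the exponential, the logarithm, elliptic and modular functions, and hypergeometric, Heun and Painlev\'e functions with fixed parameters. Any meromorphic function of $g$, for instance $\Gamma(g)$, may be used from the start.

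\begin{cor}\label{cor:closed}
Let $\Delta\neq0$ and $\eta\in\R$.
\begin{enumerate}
\item No level, and no difference of two distinct levels, is of closed form on any interval. No level becomes of closed form if all the other levels are adjoined to $\MR$.
\item Let $G(g,E)\not\equiv0$ be holomorphic near a point of a spectral curve $E=E_j(g)$ and vanish along it. Then the partial derivatives of $G$ generate a field of infinite transcendence degree over $\C$.
\item For all but countably many $g>0$, the number $g$ and all the eigenvalues of $H$ are algebraically independent over $\Q(\Delta,\eta)$.
\end{enumerate}
\end{cor}

\begin{proof}
Each step in the construction of a closed form adds a finite amount to the transcendence degree of the differential field. A relation on an interval extends along the real axis by analyticity. So (1) follows from Theorem \ref{thm:main}.

For (2), replace $G$ by a derivative in $E$ so that $G$ still vanishes on the curve but $G_E$ does not vanish on it identically. Then $E_j'=-G_g/G_E$. Hence all derivatives of $E_j$ lie in the field generated by the restrictions to the curve of the partial derivatives of $G$, and this field has infinite transcendence degree.

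For (3), each of the countably many non-zero polynomials over $\Q(\Delta,\eta)$ in $g$ and the levels defines a non-zero analytic function of $g$. Such a function has countably many zeros.
\end{proof}

These results do not conflict with Braak's solution, which is implicit, or with the Juddian solutions, which occur at isolated values of $g$. They show that an implicit description cannot be avoided. By (2), moreover, no change of normalization can make a $G$-function differentially algebraic in $(g,E)$. By (1), no finite refinement of the explicit approximations in \cite{LB,RBW22} can be exact.

The AQRM and its covering model thus behave alike: in both, the levels are as independent as possible once the explicitly solvable cases are removed. For the $\eta$-NCHO our proof concerns the levels near $\alpha\beta=1$ and their analytic continuations. It leaves open whether the non-zero levels are independent when $4\eta$ is odd. In that case $B_k/A_k$ is a rational function, and a finer limit would be needed.

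\appendix

\section{H\"older's theorem for products of Gamma functions}\label{app:holder}

The following form of H\"older's theorem \cite{Ho} is known (see \cite{HS}). We include the standard argument.

\begin{lem}\label{lem:holder}
Let $F$ be a meromorphic function on $\C$ such that $F(x+1)/F(x)$ is rational. Suppose that, for some $p$ and all large integers $n$, $F$ has a pole at $p+n$ and is finite and non-zero at $p-n$. Then $w=F'/F$ and its derivatives are algebraically independent over $\C(x)$.
\end{lem}

\begin{proof}
We have $w(x+1)=w(x)+b(x)$, where $b$ is rational with simple poles. The sum of the residues of $b$ over $p+\Z$ telescopes to the order of $F$ at $p+n$ for large $n$, so it is not zero.

Suppose that there is a relation. Choose a monic one, $P\in\C(x)[Y_0,\dots,Y_r]$, with the smallest leading monomial in the graded lexicographic order. Let $\sigma$ be the substitution $x\mapsto x+1$, $Y_l\mapsto Y_l+b^{(l)}(x)$. Then $\sigma P$ is a relation with the same leading term, so $\sigma P=P$.

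The derivatives $\partial/\partial Y_l$ commute with $\sigma$. Hence some partial derivative of $P$ is a $\sigma$-invariant polynomial $\sum c_lY_l+c$ of degree exactly one. The $c_l$ are periodic rational functions, hence constants, and
\[
  \sum_lc_lb^{(l)}(x)=c(x)-c(x+1).
\]
Let $l$ be maximal with $c_l\ne0$, and sum the coefficients of $(x-p-n)^{-l-1}$ in the partial fraction expansions over $n\in\Z$. The sum is non-zero on the left and zero on the right, a contradiction.
\end{proof}

\end{document}
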